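\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\title{The Brown--Peterson retract theorem from mod $p$ homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barthel and Stapleton that $BP_p$ splits off the product of the Morava $E$-theories. A Landweber flat spectrum has the mod $p$ homology of a free module, and the retraction is the projection onto one basis element. The argument uses neither the Landweber filtration theorem nor Brown--Comenetz duality, treats all the spectra $P(m)$ at once, and produces a retraction of modules.
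\end{abstract}

\maketitle

\section{Introduction}

A single Morava $E$-theory $E_n$ sees only the heights up to $n$, whereas the Brown--Peterson spectrum $BP$ sees all of them. Nothing is lost, however, if the $E_n$ are taken together. Extending a result of Hovey~\cite{Hov}, Barthel and Stapleton~\cite{BS} proved that the $p$-completion $BP_p$ splits off $\prod_{n>0}E_n$. They used this to carry structural results of Ravenel, Wilson, and Yagita~\cite{RWY} from spaces to spectra. The aim of this note is a simpler proof of their splitting, which also shows it to be linear.

\begin{theorem*}
For every infinite set $S$ of positive integers, the unit map $BP_p\to\prod_{n\in S}E_n$ has a retraction which is a map of $BP_p$-module spectra.
\end{theorem*}

The idea is that of Nakayama's lemma. Put $D=\prod_{n\in S}E_n$ and $I_\infty=(p,v_1,v_2,\ldots)$. The sequence $p,v_1,v_2,\ldots$ is regular on $D_*$, and killing its terms one at a time gives
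\[
H_*(D;\F_p)\cong (D_*/I_\infty)[t_1,t_2,\ldots].
\]
A basis of the $\F_p$-vector space $D_*/I_\infty$ therefore lifts to a mod $p$ homology isomorphism from a wedge of suspensions of $BP_p$ to $D$. Because $S$ is infinite, the class of $1$ is nonzero and may be included in the basis. The projection onto the corresponding wedge summand then extends over $D$, since $BP_p$ is $H\F_p$-local.

Barthel and Stapleton prove their theorem more generally for the spectra $P(m)$, where $P(0)=BP_p$, and for a class of Landweber flat targets. The same argument gives this general form, under weaker hypotheses.

\begin{theorem*}
Let $m\ge 0$ and let $D$ be a Landweber flat $P(m)$-module spectrum. A module map $f\colon P(m)\to D$ has a $P(m)$-linear retraction if and only if $f(1)\notin I_\infty D_*$.
\end{theorem*}

This contains \cite[Thm.~3.2]{BS}, and it implies the splitting of $P(m)$ off a product of the theories $\hat E(m,n)$ in \cite[Cor.~3.4]{BS}.

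\subsection{Relation to the literature}

The proof in \cite{BS} follows that of \cite[Thm.~3.1]{Hov}, and we know of no other. It first shows that $BP_*(X)\to D_*(X)$ is injective for every finite spectrum $X$, using Landweber's filtration and exact functor theorems~\cite{Lan}. By Spanier--Whitehead duality, the map from the fiber of $BP\to D$ to $BP$ is then phantom. Next, $BP_p$ is identified with a double Brown--Comenetz dual, so that a result of Margolis~\cite{Mar} rules out phantom maps into it. A further argument passes from $BP$ to $BP_p$. For $m>0$ one needs the filtration theorem of Yagita~\cite{Yag} and Yosimura~\cite{Yos}. None of these steps appears below. They are replaced by one induction on long exact sequences and the choice of a basis.

The ingredients of our proof are classical. Lifting a basis modulo a regular ideal is the usual way to recognize completed free modules at a finite height $n$, as in Hovey and Strickland~\cite[Prop.~8.4 and Appendix~A]{HSt}; compare also Hovey and Sadofsky's splitting of $L_{K(n)}BP$~\cite[Thm.~B]{HSa}. We apply this method at infinite height, with $H\F_p$ in the role of $K(n)$. Proposition~\ref{prop:basechange} could be deduced from the exact functor theorems, but we prove it directly, by an induction of the kind used by Johnson and Wilson~\cite{JW} and in \cite[Lem.~2.12]{BS}. The $H\F_p$-locality of $P(m)$ goes back to Bousfield~\cite{Bou}. It is used in \cite[Rem.~3.5]{BS} to show that no retraction exists when the product is replaced by a wedge. Our observation is that, for the product, the same property constructs the retraction.

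\subsection{Outline}

Section~\ref{sec:homology} lists the standard facts we use and proves a base change formula for Landweber flat spectra. Section~\ref{sec:splitting} constructs the retraction, applies it to products of $E$-theories, and shows that the hypothesis on $f(1)$ is necessary.

\subsection{Notation and conventions}

We fix an arbitrary prime $p$, and all spectra are $p$-local. Ring spectra, module spectra, and their maps are understood in the homotopy category unless they are called strict. We write $D_*=\pi_*D$ and $H=H\F_p$, and all elements of graded modules are homogeneous. A map $g$ is an \emph{$X$-equivalence} if $X\wedge g$ is an equivalence. A reader interested only in the first theorem may take $m=0$ throughout. References to \cite{BS} follow the numbering of the arXiv version.

\section{Landweber flat spectra and their homology}\label{sec:homology}

After recalling the spectra involved, we compute the homology of a Landweber flat spectrum from its homotopy groups. An integer $m\ge0$ is fixed from now on.

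\subsection{Preliminaries}

Write $BP_*=\Z_{(p)}[v_1,v_2,\ldots]$ and $v_0=p$. Let $I_n=(v_0,\ldots,v_{n-1})$ and $I_\infty=\bigcup_n I_n$. For a $BP_*$-module $N$ we abbreviate $N/I_nN$ to $N/I_n$. We need two standard facts about $BP$.

The first is Quillen's computation of $BP_*BP$ as an algebra over $BP_*$ through the left unit, together with a congruence for the right unit~\cite[\S\S4.1 and 4.3]{Rav}:
\begin{equation}\label{eq:quillen}
BP_*BP=BP_*[t_1,t_2,\ldots],\qquad \eta_R(v_n)\equiv v_n \pmod{I_n}.
\end{equation}
The congruence says that a strict isomorphism of formal group laws preserves the leading coefficient of the $p$-series.

The second is that the $v_n$ can be coned off. The spectrum $BP$ is a commutative ring in the derived category of strict $MU_{(p)}$-modules, and its unit is surjective on homotopy; see \cite[Ch.~V]{EKMM} and \cite[\S2]{Str}. A lift of $v_n$ to $\pi_*MU_{(p)}$ thus gives a natural self-map of every object of that category, which on $BP$ is multiplication by $v_n$.

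Coning off $v_0,\ldots,v_{m-1}$ on $BP$ gives, for $m>0$, the ring spectrum $P(m)$. It receives a ring map from $BP$ and has $P(m)_*=BP_*/I_m$~\cite[\S2]{Str}. As in \cite{BS}, we put $P(0)=BP_p$, so that $P(0)_*=\Z_p[v_1,v_2,\ldots]$. Since $BP\to BP_p$ is a mod $p$ equivalence, a $p$-complete $BP$-module spectrum is a $P(0)$-module spectrum in a unique way.

We also cone off the remaining generators. Let $B_m=BP$, and define $B_{n+1}$ for $n\ge m$ by the cofiber sequence
\begin{equation}\label{eq:cofiber}
\Sigma^{|v_n|}B_n\xrightarrow{\ v_n\ }B_n\longrightarrow B_{n+1}.
\end{equation}
By naturality, the map $BP\to B_n$ commutes with the self-maps $v_n$. The homotopy colimit $B$ of the $B_n$ has $B_*=BP_*/(v_m,v_{m+1},\ldots)$. For $m=0$ it is $H$, and for $m>0$ it is $BP\langle m-1\rangle$. In either case $H$ is obtained from $B$ by coning off the finitely many elements $v_0,\ldots,v_{m-1}$. Hence \emph{every $B$-equivalence is an $H$-equivalence}.

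\begin{lemma}\label{lem:local}
The spectrum $P(m)$ is $H$-local. That is, every $H$-equivalence $X\to Y$ induces a bijection $[Y,P(m)]\to[X,P(m)]$.
\end{lemma}

\begin{proof}
The spectrum $H$ is $H$-local, because mod $p$ cohomology is dual to mod $p$ homology. Local spectra are closed under suspensions, extensions, and homotopy limits, so $H\Z/p^k$ and $H\Z_p=\holim_k H\Z/p^k$ are local. The spectrum $P(m)$ is connective, and each of its homotopy groups is a finite sum of copies of $\F_p$ or $\Z_p$. Its Postnikov sections are therefore local, and so is their limit $P(m)$.
\end{proof}

\subsection{Landweber flatness}

We work with the elementary form of the flatness condition.

\begin{definition}\label{def:flat}
A $P(m)$-module spectrum $D$ is \emph{Landweber flat} if $v_n$ acts injectively on $D_*/I_n$ for every $n\ge m$.
\end{definition}

The definition in \cite{BS} asks that $-\otimes_{P(m)_*}D_*$ be exact on finitely presented modules with stable operations. Applying this functor to the injection $v_n\colon P(m)_*/I_n\to P(m)_*/I_n$ shows that their condition implies ours. We shall not need the converse.

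Any wedge of suspensions of $P(m)$ is visibly Landweber flat. The other examples we need are the following.

\begin{example}\label{ex:E}
Let $n>m$, and let $D_n$ be one of the following $P(m)$-module spectra.
\begin{enumerate}
\item For $m=0$, Morava $E$-theory $E_n$ with a $p$-typical orientation. Its coefficient ring is $W(\kappa)[[u_1,\ldots,u_{n-1}]][u^{\pm1}]$ for a perfect field $\kappa$ of characteristic $p$.
\item For any $m$, the spectrum $\hat E(m,n)=L_{K(n)}E(m,n)$. Its coefficient ring is the $I_n$-adic completion of $E(m,n)_*=v_n^{-1}P(m)_*/(v_{n+1},v_{n+2},\ldots)$; see \cite[\S2]{Hov} or \cite[\S7]{HSt}.
\end{enumerate}
In both cases $v_m,\ldots,v_{n-1}$ is a regular sequence on $(D_n)_*$. The quotient $(D_n)_*/I_n$ is $\kappa[u^{\pm1}]$ or $\F_p[v_n^{\pm1}]$, in which $v_n$ is a unit, and so $(D_n)_*/I_k=0$ for $k>n$. Thus $D_n$ is Landweber flat, and $1\notin I_k(D_n)_*$ for $k\le n$.
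\end{example}

\subsection{A base change formula}

The next proposition is the only computation in the proof. For a graded module $N$, we write $N[t]$ for $N[t_1,t_2,\ldots]$.

\begin{proposition}\label{prop:basechange}
For Landweber flat $P(m)$-module spectra $D$, there is an isomorphism
\[
D_*(B)\cong (D_*/I_\infty)[t],
\]
natural in module maps.
\end{proposition}

\begin{proof}
Regard $D$ as a $BP$-module spectrum. We start from the usual isomorphism
\begin{equation}\label{eq:DBP}
D_*[t]=D_*\otimes_{BP_*}BP_*BP\xrightarrow{\ \cong\ }D_*(BP),
\end{equation}
which holds for every $BP$-module spectrum because $BP_*BP$ is free. (For a module $Y\wedge BP$, both sides are homology theories in $Y$ that agree on the sphere. A general $D$ is the split coequalizer of $D\wedge BP\wedge BP\rightrightarrows D\wedge BP$, and both sides preserve this coequalizer.) Under \eqref{eq:DBP}, the self-map $v_n$ of $BP$ induces multiplication by $\eta_R(v_n)$.

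We claim that, for $n\ge m$, the map $BP\to B_n$ identifies $D_*(B_n)$ with the quotient $(D_*/I_n)[t]$ of $D_*[t]$. This holds for $n=m$, since $B_m=BP$ and $I_mD_*=0$. Suppose it holds for $n$. By \eqref{eq:quillen}, the self-map $v_n$ of $B_n$ then induces multiplication by $v_n$ on $(D_*/I_n)[t]$. This is injective, since $D$ is Landweber flat. The long exact sequence of \eqref{eq:cofiber} therefore identifies $D_*(B_{n+1})$ with the cokernel $(D_*/I_{n+1})[t]$, which proves the claim.

Passing to the colimit over $n$ identifies $D_*(B)$ with $(D_*/I_\infty)[t]$. The identification is natural because it is induced by \eqref{eq:DBP}.
\end{proof}

\section{The splitting}\label{sec:splitting}

We first construct the retraction for a general Landweber flat target, and then specialize to products of $E$-theories. The last subsection shows that the criterion is sharp; it is not needed for the splitting.

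\subsection{$P(m)$ as a retract of a Landweber flat spectrum}

\begin{theorem}\label{thm:retract}
Let $D$ be a Landweber flat $P(m)$-module spectrum, and let $f\colon P(m)\to D$ be a module map with $f(1)\notin I_\infty D_*$. Then there is a module map $r\colon D\to P(m)$ with $rf=\mathrm{id}$.
\end{theorem}

\begin{proof}
Choose elements $x_a\in D_*$, among them $x_0=f(1)$, whose classes form a basis of the graded $\F_p$-vector space $D_*/I_\infty$. They define a module map
\[
g\colon F=\bigvee_a\Sigma^{|x_a|}P(m)\longrightarrow D,
\]
whose restriction to the summand $a=0$ is $f$. Both $F$ and $D$ are Landweber flat, and $g$ induces an isomorphism $F_*/I_\infty\to D_*/I_\infty$. By Proposition~\ref{prop:basechange}, $g$ is a $B$-equivalence, hence an $H$-equivalence.

Let $q\colon F\to P(m)$ be the projection onto the summand $a=0$. By Lemma~\ref{lem:local} there is a map $r\colon D\to P(m)$ with $rg=q$. Restricting to that summand gives $rf=\mathrm{id}$.

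Finally, let $\mu$ denote the action maps. Since $g$ and $q$ are module maps, the two maps $r\mu$ and $\mu(1\wedge r)$ from $P(m)\wedge D$ to $P(m)$ agree after composition with $1\wedge g$. This last map is an $H$-equivalence, so they are equal by Lemma~\ref{lem:local}. Thus $r$ is a module map.
\end{proof}

\begin{remark}
In \cite[Thm.~3.2]{BS} it is assumed that $D$ is $p$-complete and Landweber flat, and that $P(m)_*/I_n\to D_*/I_n$ is injective for all $n>m$. Injectivity gives $f(1)\notin I_nD_*$ for all such $n$, and hence $f(1)\notin I_\infty D_*$. So that theorem follows from Theorem~\ref{thm:retract}, and completeness is not required.
\end{remark}

\subsection{Products of Morava $E$-theories}

It remains to check the hypotheses of Theorem~\ref{thm:retract} for a product over infinitely many heights.

\begin{corollary}\label{cor:product}
Let $S$ be an infinite set of integers greater than $m$. The unit map
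\[
P(m)\longrightarrow\prod_{n\in S}\hat E(m,n)
\]
has a $P(m)$-linear retraction. For $m=0$, so does the unit map $BP_p\to\prod_{n\in S}E_n$.
\end{corollary}

\begin{proof}
Let $D=\prod_{n\in S}D_n$, with $D_n$ as in Example~\ref{ex:E}. Each $I_k$ is finitely generated, so
\[
D_*/I_k=\prod_{n\in S}(D_n)_*/I_k .
\]
For $k\ge m$, the element $v_k$ acts injectively on every factor, so $D$ is Landweber flat. The class of $1$ is nonzero in every factor with $n\ge k$, and there is such a factor because $S$ is infinite. Hence $1\notin\bigcup_kI_kD_*=I_\infty D_*$, and Theorem~\ref{thm:retract} applies.
\end{proof}

\begin{remark}
By linearity, $BP_p^*(X)$ is a natural $BP_p^*$-module summand of $\prod_{n\in S}E_n^*(X)$ for every spectrum $X$, and similarly for $P(m)^*(X)$. There is no multiplicative retraction $\prod_{n\in S}E_n\to BP_p$, since the source has a unit in degree $2$ and the target does not.
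\end{remark}

\subsection{Sharpness of the criterion}

The condition on $f(1)$ decides whether $f$ splits even when $f$ is not assumed to be linear. Together with Theorem~\ref{thm:retract}, the following gives the second theorem of the introduction.

\begin{proposition}
Let $D$ be a Landweber flat $P(m)$-module spectrum. A map of spectra $f\colon P(m)\to D$ has a retraction if and only if $f(1)\notin I_\infty D_*$.
\end{proposition}

\begin{proof}
The Hurewicz map $D_*\to H_*(D)$ factors through $D_*(B)$, so it kills $I_\infty D_*$ by Proposition~\ref{prop:basechange}. If $f$ has a retraction, then it is injective on $H_0(P(m))=\F_p$. In that case $f(1)$ has nonzero Hurewicz image and cannot lie in $I_\infty D_*$.

Conversely, suppose $f(1)\notin I_\infty D_*$. Applying Theorem~\ref{thm:retract} to the module map $1\mapsto f(1)$ gives $r\colon D\to P(m)$ with $rf(1)=1$. It suffices to show that $rf$ is an equivalence.

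Each $v_n$ has zero Hurewicz image in $H_*(BP)$, so it acts as zero on $H_*(P(n))$. As $P(n+1)$ is the cofiber of $v_n$ on $P(n)$, the group $H_*(P(m))$ injects into $\colim_nH_*(P(n))=H_*(H)$. Dually, $H^*(P(m))$ is finite in each degree and is generated over the Steenrod algebra by its class in degree zero. The map $rf$ fixes this class, so it is surjective, and hence bijective, on $H^*(P(m))$. By Lemma~\ref{lem:local} it is an equivalence.
\end{proof}

\end{document}
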